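\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\hP}{\widehat P}

\title{Differentially Private Confidence Intervals for Calibrated Survey Estimators at a Dimension-Free Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Survey estimates are usually computed with weights that have been adjusted for nonresponse and calibrated to known totals. One respondent can then move every weight, which has been a main obstacle to differential privacy for surveys. We show that the privacy cost of these adjustments does not depend on the number of fitted parameters. An estimator produced by a fixed number of smooth convex fits equals the value of a convex--concave saddle problem of global sensitivity $O(1/n)$, whenever its fitted functions obey a public bound. No condition on dimension, eigenvalues or leverage is needed. This gives efficiently computable $\rho$-zCDP confidence intervals for raked, propensity-weighted and regression estimators. Their width is asymptotically the non-private width as soon as $n\rho\to\infty$, as for an unadjusted proportion. When the population distribution of the auxiliary variables is public, a second algorithm is exactly design-unbiased and matches, with the same constant, an oracle that is given the best predictor in a class of complexity $o(n)$. It does so even when no private algorithm can learn that predictor. A private Godambe--Joshi bound shows that its variance is optimal.
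\end{abstract}

\tableofcontents

\section{Introduction}

Differential privacy \cite{DMNS} now protects the U.S. decennial census, but extending it to sample surveys has proved difficult. Lin, Bun, Gaboardi, Kolaczyk and Smith \cite{Lin} gave the first design-based private confidence intervals. They treat the stratified sample proportion under $\rho$-zero-concentrated differential privacy (zCDP), and their intervals are asymptotically as short as the non-private one when the budget $\rho$ is of larger order than the reciprocal of the sample size.

Agencies seldom publish the stratified sample proportion. They first fit a response model, then calibrate the weights to hundreds or thousands of control totals \cite{DS}, and only then compute estimates and standard errors. Each final weight depends on the whole sample. Noise scaled to the largest weight is therefore not private, and noise scaled to the worst-case sensitivity is useless. Drechsler and Bailie \cite{DB} list these weighting adjustments among the main difficulties of the subject.

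The natural remedy is to privatize the $d$ fitted parameters. This costs more as $d$ grows, and it can fail completely once $d$ exceeds $n\sqrt\rho$ (Proposition \ref{prop:model}). We show that the cost can be avoided. The minimizer of a sum over respondents may be very sensitive, but the minimum value is not, and a calibrated estimator can be written in terms of optimal values alone. Our contributions are as follows.

\begin{itemize}
\item We represent any estimator built from a fixed number of smooth convex fits as the value of a convex--concave saddle problem (Theorem \ref{thm:rep}). The value has sensitivity $O(1/n)$ on all data sets. It equals the ordinary estimator exactly when the fitted functions are bounded. The constant depends on neither $d$ nor the conditioning of the design matrix.
\item The same representation applies to the linearization variance estimator. We obtain private intervals for raked and nonresponse-adjusted proportions, domain proportions and single regression coefficients, with asymptotically exact coverage for every sequence of budgets (Theorem \ref{thm:one}).
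\item For a public frame, we give an exactly unbiased private estimator that performs as well as the best predictor in an arbitrary convex class of complexity $d=o(n)$ (Theorem \ref{thm:two}). The statistical condition $d=o(n)$ and the privacy condition $n\rho\to\infty$ do not interact.
\item We prove a finite-sample lower bound on the variance of private design-unbiased estimators (Theorem \ref{thm:GJ}). The second algorithm attains it asymptotically when only the outcome is confidential. When the entire record is confidential, it loses at most a factor 4 in the privacy term.
\end{itemize}

Section 1.1 reviews earlier work. Section 2 describes weighted estimators and zCDP. Section 3 presents the representation and the two algorithms, and Section 4 gives their guarantees and the lower bounds. Section 5 discusses limitations. Proofs are in the Appendix.

\subsection{Related Work}

Besides \cite{Lin}, work on private surveys has studied the effect of the design on privacy \cite{BDGMS}, sample allocation \cite{CPA}, and the shrinkage of given weights \cite{SSR}. Clifton et al.\ \cite{Clifton} considered post-stratification. We know of no earlier dimension-free guarantee for calibration to overlapping margins, or for weights fitted in several stages.

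General methods for private inference pay for the nuisance parameters. Subsample-and-aggregate \cite{Smith} must fit the model on blocks of about $n\sqrt\rho$ records. Noisy optimization \cite{ABL} releases all coefficients, at a cost that necessarily grows with $d$ \cite{CWZ}. Stable least squares \cite{ISSP} needs leverages that are small relative to the privacy parameter. The work closest in aim is that of Asi, Duchi and Talwar \cite{ADT}. They release a single parameter with noise at the scale of its local sensitivity, once the sample is large enough to certify privately that the fit is stable. We need a public bound on the fitted functions, but no such certificate.

Our statistics are Lipschitz extensions. This idea, and the use of optimal values to construct extensions, come from node-private graph analysis \cite{KNRS,BBDS}. Black-box methods \cite{CD,LRSS} apply to any estimator that is stable under deletions, but they evaluate it on a superpolynomial number of subsamples when $\rho$ is small. Faster methods for monotone statistics are studied in \cite{BLMS}.

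Two ingredients of our construction are borrowed from outside privacy. One is the reading of a doubly robust estimator as a Lagrangian, as in \cite{JH}. The other is the value-function penalty of bilevel optimization \cite{YZ}. What is new is that their combination is at once exact, convex--concave and of dimension-free sensitivity. The simulated centering in Section 3.2 also appears to be new.

\section{Preliminaries}

\subsection{Confidence Intervals for Weighted Estimators}

A population of $N$ units has $H$ strata of sizes $N_h$, and $w_h=N_h/N$. A simple random sample $S_h$ of size $n_h$ is drawn without replacement from each stratum, independently across strata. We assume $2\le n_h\le N_h/2$. Each unit has a record $z$ in a public finite set $\cZ$. The record contains the stratum, auxiliary variables $x$, an outcome $y\in[0,1]$, and possibly a response indicator $r$.

For a function $\phi$ on $\cZ$, let $P_h\phi$ and $\sigma_h^2(\phi)$ be its mean and variance over stratum $h$, with divisor $N_h$. Put
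\[
P\phi=\sum_h w_hP_h\phi,\qquad
\hP\phi=\sum_h\frac{w_h}{n_h}\sum_{i\in S_h}\phi(z_i),\qquad
\Delta=\max_h\frac{w_h}{n_h}.
\]
The population proportion is $p=Py$. Under proportional allocation, $\Delta=1/n$.

\begin{definition}[Pipeline]
A pipeline with $J$ stages consists of the following public objects:
\begin{itemize}
\item linear spaces $\cF_1,\dots,\cF_J$ of functions on $\cZ$, of total dimension $d\ge1$;
\item linear functionals $s_j$ and $t_j$ on $\cF_j$;
\item functions $g(z,u)$ and $\ell_j(z,u_1,\dots,u_j)$ of $z\in\cZ$ and $u\in\mathbb R^J$;
\item a set $I(z)$ of active stages for each $z$, such that $g(z,\cdot)$ and all $\ell_j(z,\cdot)$ depend only on the coordinates in $I(z)$.
\end{itemize}
For $K,B\ge1$, it is $(K,B)$-smooth of order $k$ if, on $[-B,B]^J$, the partial derivatives of $g$ and $\ell_j$ of orders $0,\dots,k$ are continuous and bounded by $K$, and $\partial_j^2\ell_j(z,\cdot)\ge1/K$ for $j\in I(z)$.
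\end{definition}

Here $\partial_j=\partial/\partial u_j$. For $\eta=(\eta_1,\dots,\eta_J)$ we write $g(\eta)$ for the function $z\mapsto g(z,\eta(z))$, and likewise for other functions.

Let $\mu$ be a nonnegative measure on $\cZ$, such as $\hP$ or $P$. Stage $j$ fits $\eta_j\in\cF_j$ by minimizing $\mu\ell_j(\eta)-t_j(\eta_j)$, with the earlier fits held fixed. Thus
\begin{equation}\label{eq:fit}
\mu[\phi\,\partial_j\ell_j(\eta)]=t_j(\phi)\qquad\text{for all }\phi\in\cF_j.
\end{equation}
The value of the pipeline is $\theta(\mu)=\mu g(\eta)+\sum_js_j(\eta_j)$. The ordinary estimator is $\hat p=\theta(\hP)$, and $\theta(P)$ is its census value. In the following examples, functionals that are not mentioned are zero.
\begin{itemize}
\item \emph{Raking.} Let $\cF_1$ be spanned by the indicators of the controlled categories, and take $\ell_1=e^{u_1}$, $t_1=P$ and $g=ye^{u_1}$. Then (\ref{eq:fit}) is the calibration equation and $\theta(P)=p$. Linear and logit calibration are similar.
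\item \emph{Nonresponse adjustment followed by raking.} Take $\ell_1=\log(1+e^{u_1})-ru_1$, $\ell_2=r(1+e^{-u_1})e^{u_2}$, $t_2=P$ and $g=y\ell_2$. Stage 2 is active for respondents only.
\item \emph{Regression coefficients and domain proportions.} Append a weighted linear or logistic regression as stage $J$, take $g=0$, and let $s_J$ extract one coefficient. A domain proportion is a regression on a constant that is active only in the domain.
\end{itemize}

Standard errors are computed by linearization \cite{Binder,Deville}. Put
\[
e(z,u,a)=g(z,u)-\sum_ja_j\,\partial_j\ell_j(z,u).
\]
The \emph{multipliers} $f_j\in\cF_j$ solve
\begin{equation}\label{eq:adj}
\mu[\phi\,\partial_je(\eta,f)]+s_j(\phi)=0\qquad\text{for all }\phi\in\cF_j.
\end{equation}
These are weighted least squares problems, solved in the order $j=J,\dots,1$. For raking, $f_1$ is the weighted regression of $y$ on the controls and $e=e^{\eta_1}(y-f_1)$. Let $\hat e=e(\eta,f)$ be computed from $\hP$, and let $\bar e_h$ be its mean over $S_h$. The ordinary interval is $\hat p\pm z_{1-\alpha/2}\widehat V^{1/2}$, where
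\[
\widehat V=\sum_h\frac{w_h^2(1-n_h/N_h)}{n_h(n_h-1)}\sum_{i\in S_h}(\hat e(z_i)-\bar e_h)^2 .
\]

\begin{definition}[Regularity]
A measure $\mu$ is $B$-regular for a pipeline if (\ref{eq:fit}) and (\ref{eq:adj}) have a solution with $|\eta_j|,|f_j|\le B$ on $\cZ$ for all $j$. In that case $\theta(\mu)$ refers to such a solution.
\end{definition}

For raking, regularity asks only that the weight adjustment factors, their reciprocals and the fitted values of $y$ be bounded.

\subsection{Differential Privacy}

As in \cite{Lin}, two samples are adjacent, written $\sim_{ss}$, if one is obtained from the other by replacing a record within its stratum. Stratum sizes, sample sizes and control totals are public parameters. The number of respondents, the category counts and the adjusted weights are confidential.

\begin{definition}[$\rho$-zCDP \cite{BS}]
An algorithm $\mathcal M$ is $\rho$-zCDP if $D_\lambda(\mathcal M(S)\,\|\,\mathcal M(S'))\le\lambda\rho$ for all adjacent $S,S'$ and all $\lambda>1$, where $D_\lambda$ is the R\'enyi divergence.
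\end{definition}

The sensitivity of a statistic is its largest change between adjacent samples.

\begin{prop}[\cite{BS}]\label{prop:dp}
Adding $\cN(0,D^2/(2\rho))$ noise to a statistic of sensitivity at most $D$ is $\rho$-zCDP. Budgets add under composition and do not increase under post-processing.
\end{prop}

\section{Methodology}

Section 3.1 assumes only that the control totals are public. Section 3.2 assumes that the population distribution of $x$ is public, and obtains more. Neither algorithm releases a weight or a fitted model.

\subsection{Estimating with Public Control Totals}

We begin with raking. Suppose that the adjustment factors $e^{\hat\eta}$ lie in $[1/\Gamma,\Gamma]$ and that the fitted values $\hat f$ lie in $[0,1]$. Then
\begin{equation}\label{eq:rake}
\hat p=\min_\eta\max_f\Big\{\hP\big[e^\eta(1+y-f)\big]+P(f-\eta)\Big\}-\min_\eta\Big\{\hP e^\eta-P\eta\Big\},
\end{equation}
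where $\eta$ and $f$ range over the members of $\cF_1$ with $|\eta|\le\log\Gamma$ and $0\le f\le1$.

To see this, note that the first objective is convex in $\eta$, because $1+y-f\ge0$, and is affine in $f$. By (\ref{eq:fit}) and (\ref{eq:adj}) it is stationary at $(\hat\eta,\hat f)$, which is therefore a saddle point. Its value there is $\hat p+\hP e^{\hat\eta}-P\hat\eta$, and $\hat\eta$ also minimizes the second objective.

The right side of (\ref{eq:rake}) is defined for every sample, including those on which raking fails. One record changes the two objectives uniformly by at most $2\Gamma\Delta$ and $\Gamma\Delta$. Hence the right side has sensitivity at most $3\Gamma\Delta$, however many controls there are. This is three times the sensitivity that one would have if the adjusted weights were fixed and public.

For a general pipeline, define $A_J,\dots,A_1$ recursively by
\begin{equation}\label{eq:A}
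A_j=2K\Big(1+KJ(1+JB)+4K^3J\sum_{i>j}A_i\Big).
\end{equation}
For $u,v,a\in[-B,B]^J$, let
\[
\Lambda(z,u,v,a)=e(z,u,a)+\sum_jA_j\big\{\ell_j(z,u_{<j},u_j)-\ell_j(z,u_{<j},v_j)\big\}.
\]
Let $\cB$ be the set of $\eta\in\prod_j\cF_j$ with all $|\eta_j|\le B$ on $\cZ$, and put
\begin{align*}
\Phi_\mu(\eta,\eta',f)&=\mu\Lambda(\eta,\eta',f)+\sum_j\big\{s_j(\eta_j)+t_j(f_j)-A_jt_j(\eta_j-\eta_j')\big\},\\
T(\mu)&=\min_{\eta\in\cB}\ \max_{\eta',f\in\cB}\Phi_\mu(\eta,\eta',f).
\end{align*}
The terms without $A_j$ form the Lagrangian of the constraints (\ref{eq:fit}). The terms with $A_j$ supply convexity. At a solution they vanish together with their gradients, so they cause no bias.

\begin{theorem}[Saddle representation]\label{thm:rep}
Consider a pipeline that is $(K,B)$-smooth of order 3, and let $R=2K(1+JB+2\sum_jA_j)$.
\begin{enumerate}
\item[(i)] For every nonnegative $\mu$, the function $\Phi_\mu$ is convex in $\eta$ and concave in $(\eta',f)$ on $\cB^3$.
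\item[(ii)] The statistic $T(\hP)$ has sensitivity at most $R\Delta$ over all samples.
\item[(iii)] If $\mu$ is $B$-regular, then $T(\mu)=\theta(\mu)$.
\end{enumerate}
The constant $R$ depends only on $J$, $K$ and $B$.
\end{theorem}

The variance estimator is itself the value of a pipeline, which we call the \emph{variance pipeline}. It has the $J$ original stages, followed by $J$ stages that fit $f_J,\dots,f_1$. The stage for $f_j$ has space $\cF_j$, coordinate $a_j$, control functional $s_j$, and loss
\[
\tfrac12a_j^2\,\partial_j^2\ell_j-a_j\Big(\partial_jg-\sum_{i>j}a_i\,\partial_j\partial_i\ell_i\Big).
\]
It is active when $j\in I(z)$, and its estimating equation is (\ref{eq:adj}). A last stage, always active, fits a function $\nu$ that is constant on strata, with loss $(\nu-e)^2/2$. The target function is $\beta_h(e-\nu)^2$, with no linear term, where
\[
\beta_h=\frac{w_h(1-n_h/N_h)}{(n_h-1)\Delta}\le2.
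\]
The value of this pipeline at $\hP$ is $\widehat V/\Delta$, and its dimension is $2d+H$.

From now on the original pipeline is $(K,B)$-smooth of order 5. The variance pipeline is then $(K',B)$-smooth of order 3, with $K'$ depending only on $J,K,B$. Let $T_V$ and $R_V$ be the statistic and the constant that Theorem \ref{thm:rep} assigns to it. Regularity for the variance pipeline implies regularity for the original one. We call the resulting procedure \textbf{Saddle-PubTot}.

\begin{algorithm}[ht]
\caption{Saddle values with public control totals, Saddle-PubTot}\label{alg:one}
\begin{algorithmic}[1]
\Require The sample, a pipeline, $K$, $B$, $\rho$, $\alpha$.
\State Let $\tau^2\gets R^2\Delta^2/\rho$ and $\tilde p\gets T(\hP)+\cN(0,\tau^2)$.
\State Let $\widetilde V\gets\Delta\max\{0,\ T_V(\hP)+\cN(0,R_V^2\Delta^2/\rho)\}+\tau^2$.
\State Return $\tilde p\pm z_{1-\alpha/2}\widetilde V^{1/2}$.
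\end{algorithmic}
\end{algorithm}

\begin{remark}[Computation]
By part (i), computing $T$ is a convex problem. Given a separation oracle for $\cB$, the ellipsoid method finds it to within $\iota\Delta$ in time polynomial in the input size and $\log(1/\iota)$. Replacing $R$ by $R+2\iota$ then preserves privacy. Separation amounts to maximizing a member of $\cF_j$ over $\cZ$. This is easy for raking, where the maximum is a sum of maxima over the margins, even if $\cZ$ is exponentially large.
\end{remark}

\begin{remark}[The bound $B$ need not grow with $d$]
Consider raking on $q$ margins, in a population whose cell frequencies are within a factor $M$ of a product distribution $\Pi$. At $P$ we have $\eta_1=0$. Every other fit and multiplier of the variance pipeline is then a stratum mean, or a least squares projection onto additive functions, of a function already known to be bounded.

Write the projection of a function $|\phi|\le1$ as $c+\sum_k\phi_k(x_k)$, with $\Pi\phi_k=0$. Then $c^2+\sum_k\Pi\phi_k^2\le M$. The normal equations say that $c+\phi_k(x_k)=\E_P[\phi-\sum_{l\ne k}\phi_l\mid x_k]$, and the right side is at most $1+qM^{5/2}$ in absolute value. So $P$ is regular with a bound that depends only on $q$ and $M$, whatever the numbers of categories.
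\end{remark}

\subsection{Estimating with a Public Frame}

Now assume full response, and suppose that the list of $x$-values in each population stratum is a public parameter. Let $\cF$ be any nonempty closed convex class of predictors $f(x)\in[0,1]$. We say that it has \emph{complexity at most $d$}, where $d\ge1$, if
\[
\E\sup_{f\in\cF}\sum_i\epsilon_ib_if(x_i)\le\Big(d\sum_ib_i^2\Big)^{1/2}
\]
for all finite sequences $(b_i,x_i)$, where the $\epsilon_i$ are independent random signs. A subset of a $d$-dimensional linear space has complexity at most $d$. By Dudley's entropy bound, the convex hull of a class of VC dimension $v$ has complexity $O(v)$. This covers averages of bounded-size trees, and monotone functions.

For a fixed $f$, the difference estimator $\hat p_f=\hP(y-f)+Pf$ is unbiased \cite{BO}. Its variance is $\Delta Q^\circ(f)$, where
\[
Q^\circ(f)=\sum_hc_h\sigma_h^2(y-f),\qquad c_h=\frac{w_h^2(N_h-n_h)}{\Delta n_h(N_h-1)}\le w_h.
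\]
Let $f^*$ minimize $Q^\circ$ over $\cF$, and put $V^*=\Delta Q^\circ(f^*)$. Let $\kappa=\max_{f\in\cF}(\max f-\min f)\le1$. If adjacent samples may differ only in $y$, put $\kappa=0$ instead. In either case $\hat p_f$ has sensitivity at most $(1+\kappa)\Delta$. Our benchmark is an oracle that is given $f^*$ at no cost and applies the Gaussian mechanism with this bound. Its variance is
\begin{equation}\label{eq:oracle}
W^*=V^*+\frac{(1+\kappa)^2\Delta^2}{2\rho}.
\end{equation}

Algorithm \ref{alg:two}, \textbf{Pilot-PubFrm}, uses a small pilot subsample to estimate $Q^\circ$. It then replaces the correction $(\hP-P)f^*$ by an optimal value in which the pilot has a very small weight. That value is biased. Given the pilot, however, its distribution depends only on the public frame, so simulation removes the bias exactly.

Put
\[
\zeta=\sqrt{d\Delta}+(\min_hn_h)^{-1/2},\qquad\gamma=\zeta^{1/3},
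\]
and assume $\gamma\le1/4$. Let $k_h=\lceil\gamma n_h\rceil\le2\gamma n_h$ and $m_h=n_h-k_h$. For a stratified sample $A$ with sizes $m_h$, write $P_A\phi=\sum_h(w_h/m_h)\sum_{i\in A_h}\phi(z_i)$.

\begin{algorithm}[ht]
\caption{Pilot criterion with a public frame, Pilot-PubFrm}\label{alg:two}
\begin{algorithmic}[1]
\Require The sample, the frame, $\cF$, $d$, $\rho$, $\alpha$.
\State Order each $S_h$ at random. Its first $k_h$ units form the pilot $S_h^0$.
\State Draw $O_h\sim\text{Hypergeometric}(N_h,k_h,m_h)$. Let the main sample $M_h$ consist of the first $O_h$ pilot units and the first $m_h-O_h$ other units of $S_h$.
\State Define
\begin{align*}
Q(f)&=\min_{\nu\in[-1,1]^H}\sum_h\frac{c_h}{k_h}\sum_{i\in S_h^0}(y_i-f(x_i)-\nu_h)^2,\\
F(A)&=\min_{f\in\cF}\big\{(P_A-P)f+\gamma^2Q(f)\big\}.
\end{align*}
\State Simulate $L=\lceil1/\gamma\rceil$ independent stratified samples $M^1,\dots,M^L$ of $x$-values from the frame, with sizes $m_h$. Let
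\[
T_2\gets P_My-F(M)+\frac1L\sum_{l=1}^LF(M^l).
\]
\State Let $R_2\gets\frac{1+\kappa}{1-2\gamma}+8\gamma$, \ $\tau^2\gets\frac{R_2^2\Delta^2}{2(1-\gamma)\rho}$, \ and $\tilde p\gets T_2+\cN(0,\tau^2)$.
\State Let $\widetilde V\gets\Delta\max\{0,\ \min_fQ(f)+\cN(0,8\Delta^2/(\gamma^3\rho))\}+\tau^2$.
\State Return $\tilde p\pm z_{1-\alpha/2}\widetilde V^{1/2}$.
\end{algorithmic}
\end{algorithm}

The small overlap in step 2 makes the pilot and the main sample independent. The algorithm solves $L+2$ convex problems over $\cF$.

\section{Theoretical Results}

\subsection{Privacy and Coverage Guarantees}

Privacy holds on all inputs. Regularity is used only for accuracy.

\begin{theorem}[Privacy Guarantee]\label{thm:priv}
Algorithms \ref{alg:one} and \ref{alg:two} are $\rho$-zCDP under $\sim_{ss}$. If $\kappa$ is set to zero in Algorithm \ref{alg:two}, its guarantee is for changes in $y$.
\end{theorem}

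Limits below are taken along sequences of populations, designs, function classes and budgets. The level $\alpha$ and the constant $c>0$ are fixed.

\begin{theorem}[Algorithm \ref{alg:one}]\label{thm:one}
Fix $J$, $K$ and $B$.
\begin{enumerate}
\item[(i)] Given any $B$-regular sample, $\tilde p-\hat p$ is exactly $\cN(0,R^2\Delta^2/\rho)$.
\item[(ii)] Suppose that $P$ is $B/2$-regular, with solution $(\eta^*,f^*)$, and let $e^*=e(\eta^*,f^*)$. There is $C=C(J,K,B)$ such that, for all $t\ge1$,
\[
\Pr\Big(\big|T(\hP)-\theta(P)-(\hP-P)e^*\big|>t\,d\Delta\Big)\le C/\sqrt t.
\]
\item[(iii)] Suppose that $\Delta\to0$ and that one of the following holds, with $V\ge c\Delta$.
\begin{enumerate}
\item[(a)] The ordinary interval is valid for a target $\theta_0$, in the sense that $(\hat p-\theta_0)/\sqrt V\stackrel d\to\cN(0,1)$ and $\widehat V/V\stackrel p\to1$ for some constants $V$. With probability tending to one, $\hP$ is $B$-regular for the variance pipeline.
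\item[(b)] $P$ is $B/2$-regular for the variance pipeline, $d^2\Delta\to0$, $H\Delta\to0$ and $\min_hn_h\to\infty$. In this case put $\theta_0=\theta(P)$ and $V=\Var(\hP e^*)$.
\end{enumerate}
Then, for every sequence of budgets $\rho>0$,
\[
\frac{\widetilde V}{V+R^2\Delta^2/\rho}\stackrel p\to1
\qquad\text{and}\qquad
\Pr\big(|\tilde p-\theta_0|\le z_{1-\alpha/2}\widetilde V^{1/2}\big)\to1-\alpha.
\]
\end{enumerate}
\end{theorem}

Condition (a) transfers any non-private limit theorem and places no restriction of its own on $d$. Condition (b) makes no assumption about the realized sample, so it allows empty categories and samples on which the ordinary estimator does not exist. Neither condition links $d$ to $\rho$.

\begin{theorem}[Algorithm \ref{alg:two}]\label{thm:two}
Let $\cF$ have complexity at most $d$, and let $\gamma\le1/4$.
\begin{enumerate}
\item[(i)] For every population, $\E\tilde p=p$. For an absolute constant $C$,
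\[
\E(T_2-\hat p_{f^*})^2\le C\gamma\Delta,\qquad
\Var(\tilde p)\le(1+C\gamma)W^*+C\sqrt\gamma\,\Delta.
\]
\item[(ii)] If $d\Delta\to0$, $\min_hn_h\to\infty$ and $V^*\ge c\Delta$, then for every sequence of budgets $\rho>0$,
\[
\widetilde V/W^*\stackrel p\to1
\qquad\text{and}\qquad
\Pr\big(|\tilde p-p|\le z_{1-\alpha/2}\widetilde V^{1/2}\big)\to1-\alpha.
\]
\end{enumerate}
\end{theorem}

\subsection{Comparisons of Variances}

\subsubsection{Comparing with the Non-Private Interval}

The ratio of the private width to the non-private width is asymptotically
\[
\sqrt{1+\frac{R^2\Delta^2}{\rho V}}\quad\text{for Algorithm \ref{alg:one}},\qquad
\sqrt{1+\frac{(1+\kappa)^2\Delta^2}{2\rho V^*}}\quad\text{for Algorithm \ref{alg:two}}.
\]
When $\Delta$ is of order $1/n$, both ratios tend to one as soon as $n\rho\to\infty$. This is the condition that \cite{Lin} requires with no adjustment at all.

For raking under condition (a), one may use (\ref{eq:rake}) in place of $T$, with $R=3\Gamma$, provided that its bounds hold with probability tending to one. For example, with $\Gamma=2$, $\Delta=1/n$, $V=0.2/n$, $n=10^5$ and $\rho=0.01$, the formula gives a ratio of $1.09$.

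\subsubsection{Lower Bounds}

Suppose that the outcomes are independent, with $y_i\sim\text{Bernoulli}(f_0(x_i))$. The classical bound of Godambe and Joshi \cite{GJ} says that every design-unbiased estimator of $p$ has expected design variance at least
\[
V_{\rm GJ}=\frac1{N^2}\sum_h\Big(\frac{N_h}{n_h}-1\Big)\sum_{i\text{ in stratum }h}f_0(x_i)(1-f_0(x_i)).
\]
The difference estimator $\hat p_{f_0}$ attains this value. Privacy adds one term.

\begin{theorem}[Private Godambe--Joshi bound]\label{thm:GJ}
Let $\check p$ be $\rho$-zCDP for changes in $y$, and design-unbiased for every vector of binary outcomes. Then
\[
\E_{\rm model}\Var(\check p)\ \ge\ V_{\rm GJ}+\frac{\Delta^2}{e^{2\rho}-1}.
\]
Suppose that $f_0\in\cF$, $d\Delta\to0$, $\min_hn_h\to\infty$ and $V_{\rm GJ}\ge c\Delta$. Then, uniformly in $\rho$, Algorithm \ref{alg:two} satisfies
\[
\E_{\rm model}\Var(\tilde p)\le(1+o(1))\Big(V_{\rm GJ}+\frac{(1+\kappa)^2\Delta^2}{e^{2\rho}-1}\Big).
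\]
\end{theorem}

The next result shows that this variance cannot be reached by privatizing the predictor and inserting it in a difference estimator.

\begin{prop}[The predictor cannot be released]\label{prop:model}
Take one stratum, divided into $d$ equal cells $x=1,\dots,d$. Let $y=b_x$, where $b$ is uniform on $\{0,1\}^d$. Every $\rho$-zCDP algorithm that outputs a predictor $\tilde f$ with values in $[0,1]$ satisfies
\[
\E\,\sigma_1^2(y-\tilde f)\ge\frac14-\frac{n\sqrt\rho}d-\frac1{\sqrt d}.
\]
\end{prop}

Let $n\rho\to\infty$ and $n\sqrt\rho\ll d\ll n$. In this example, every private predictor leaves essentially all of the variance of $y$ unexplained. Yet $V^*=0$ for the class of all cell predictors, so Algorithm \ref{alg:two} has variance $o(1/n)$ by Theorem \ref{thm:two}(i). It obtains the whole benefit of a model that it could not have published.

\section{Discussion}

For a single estimate and its confidence interval, smooth weighting adjustments change the required noise by a constant factor, however many parameters they fit. With a public frame, the choice of predictor has asymptotically no cost.

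The results have limits. Algorithm \ref{alg:one} needs a public bound on the fitted functions over the whole record space. If that bound is badly wrong, privacy still holds but coverage may fail. The bound is natural for categorical controls, but it can grow with the dimension for dense continuous covariates. The general constants (\ref{eq:A}) are large and grow exponentially with the number of stages, so in practice they should be tuned to the pipeline, as in (\ref{eq:rake}). Coverage is asymptotic, and we have not studied small samples numerically.

Hot-deck imputation, hard trimming of weights and data-driven collapsing of categories are not smooth convex fits, and they remain open. Theorem \ref{thm:rep} applies to any design with public base weights, but we have treated variance estimation only under stratified sampling. It would also be useful to know whether the exact oracle constant can be reached when only the control totals are public.

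\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:rep}}

(i) Fix $z$. If $j\notin I(z)$, then $\partial_j\ell_j=0$ and the $j$th bracket in $\Lambda$ vanishes. So $\Lambda$ depends only on the active coordinates of $u$, $v$ and $a$. For fixed $u$, it is the sum of an affine function of $a$ and of concave functions of the $v_j$. It is therefore concave in $(v,a)$.

Take a direction $\omega$ for $u$ that is supported on $I(z)$, and let $b_j=\sum_{i<j}|\omega_i|$. The second derivative of the $j$th bracket in this direction is at least
\[
\frac{\omega_j^2}K-2K|\omega_j|b_j-2Kb_j^2
\ \ge\ \frac{\omega_j^2}{2K}-4K^3b_j^2
\ \ge\ \frac{\omega_j^2}{2K}-4K^3J\sum_{i<j}\omega_i^2.
\]
The second derivative of $e$ is at least $-KJ(1+JB)\|\omega\|^2$. Adding these bounds and using (\ref{eq:A}), we get
\begin{equation}\label{eq:convex}
\Lambda_{uu}[\omega,\omega]\ge\sum_j\Big(\frac{A_j}{2K}-4K^3J\sum_{i>j}A_i-KJ(1+JB)\Big)\omega_j^2=\|\omega\|^2.
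\end{equation}
Evaluation at $z$ is linear, $\mu$ is nonnegative, and the remaining terms of $\Phi_\mu$ are linear. This proves (i).

(ii) We have $|\Lambda|\le R/2$. Replacing one record thus changes $\Phi_{\hP}$ by at most $R\Delta$, uniformly on $\cB^3$. The set $\cB$ does not depend on the data, so the min--max value changes by at most $R\Delta$.

(iii) Let $(\eta,f)\in\cB^2$ solve (\ref{eq:fit}) and (\ref{eq:adj}). For $\phi\in\cF_j$, put $G_j(\phi)=\mu[\phi\,\partial_j\ell_j(\eta)]-t_j(\phi)$, which is zero by (\ref{eq:fit}). At the point $(\eta,\eta,f)$, the derivatives of $\Phi_\mu$ in direction $\phi$ with respect to $f_j$, $\eta_j'$ and $\eta_j$ are, respectively,
\[
-G_j(\phi),\qquad -A_jG_j(\phi),\qquad
\mu[\phi\,\partial_je(\eta,f)]+s_j(\phi)+A_jG_j(\phi).
\]
The brackets with index $i>j$ do not contribute to the last expression, because their two terms have the same derivative in $u_j$ when $u_i=v_i$. All three derivatives vanish. By (i), the point is a saddle point, and so
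\[
T(\mu)=\Phi_\mu(\eta,\eta,f)=\theta(\mu)-\sum_jG_j(f_j)=\theta(\mu).\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:priv}}

In Algorithm \ref{alg:one}, each of the two noisy releases is $\rho/2$-zCDP, by Theorem \ref{thm:rep}(ii) and Proposition \ref{prop:dp}.

For Algorithm \ref{alg:two}, condition on the orderings, the overlaps and the simulated samples. None of these depends on the sampled records. Each squared term in $Q$ lies in $[0,4]$, and $c_h/k_h\le\Delta/\gamma$. So one record changes $Q$ uniformly by at most $4\Delta/\gamma$, and the release in step 6 is $\gamma\rho$-zCDP. Each $F(M^l)$ changes by at most $4\gamma\Delta$. Moreover,
\[
P_My-F(M)=\max_f\{P_M(y-f)+Pf-\gamma^2Q(f)\}
\]
changes by at most $(1+\kappa)\Delta/(1-2\gamma)+4\gamma\Delta$, since $m_h\ge(1-2\gamma)n_h$. Thus $T_2$ has sensitivity at most $R_2\Delta$, and the release in step 5 is $(1-\gamma)\rho$-zCDP. Composition completes the proof. \qed

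\subsection{Tools for Stratified Sampling}

We use three standard results.

\begin{lemma}\label{lem:rad}
Let $A$ be a stratified random sample and let $b_h\ge0$. Let $\Xi$ be a compact set of maps from $\cZ$ to a cube in $\mathbb R^q$, and let each $\psi(z,\cdot)$ be $L_0$-Lipschitz on that cube. Put
\[
D(\xi)=\sum_hb_h\sum_{i\in A_h}\{\psi(z_i,\xi(z_i))-P_h\psi(\xi)\}.
\]
Then, for $\xi^0\in\Xi$,
\[
\E\sup_\xi|D(\xi)-D(\xi^0)|\le6L_0\sum_{l=1}^q\E\sup_\xi\sum_hb_h\sum_{i=1}^{|A_h|}\epsilon_{hi}(\xi_l-\xi_l^0)(Z_{hi}),
\]
where the $Z_{hi}$ are independent uniform draws from stratum $h$ and the $\epsilon_{hi}$ are independent signs.
\end{lemma}

\begin{proof}
The supremum is a convex function of the vector of counts in each stratum. By the vector form of Hoeffding's comparison \cite[Theorem 4]{Hoeffding}, its expectation can only increase if we sample with replacement. Bound the supremum of the absolute value by the sum of the two one-sided suprema, which are nonnegative. For each of them, symmetrization costs a factor 2, and the vector contraction inequality \cite{Maurer} replaces $\psi$ by its coordinates at the cost of a factor $\sqrt2L_0$. Finally, $4\sqrt2<6$.
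\end{proof}

\begin{lemma}\label{lem:poin}
Let $A$ be a stratified random sample, and let $A^{ij}$ be obtained by exchanging a sampled unit $i$ for an unsampled unit $j$ of the same stratum. For every function $\Psi$,
\[
\Var\Psi(A)\le\sum_h\frac1{N_h}\E\sum_{i\in A_h,\ j\notin A_h}\big(\Psi(A^{ij})-\Psi(A)\big)_+^2.
\]
\end{lemma}

\begin{proof}
The random exchange chain on $m$-subsets of $N$ points has spectral gap $N/(m(N-m))$ \cite{DSh}. By reversibility, this gives the inequality for one stratum. Variance is subadditive over independent strata.
\end{proof}

\begin{lemma}[Bounded case of {\cite[Theorem 3]{BF}}]\label{lem:clt}
If the functions $\phi$ are uniformly bounded and $\Delta^2/\Var(\hP\phi)\to0$, then $(\hP-P)\phi/\sqrt{\Var(\hP\phi)}\stackrel d\to\cN(0,1)$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:one}}

Part (i) follows from Theorem \ref{thm:rep}(iii).

\medskip\noindent\emph{Proof of (ii).}
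In this part, $C$ and $c_0$ denote positive constants that depend only on $J,K,B$. Write $\xi=(\eta,\eta',f)$ and $\xi^*=(\eta^*,\eta^*,f^*)$. Let $\|\xi-\xi^*\|^2$ be the $P$-mean of the sum of squares of the active coordinates of $\xi-\xi^*$. By the proof of Theorem \ref{thm:rep}(iii), $\xi^*$ is a stationary point of $\Phi_P$. Since $\Lambda(\xi^*)=e^*$, we also have
\[
\Phi_{\hP}(\xi^*)=\theta(P)+(\hP-P)e^*.
\]

\emph{Step 1: quadratic growth.}
By stationarity and (\ref{eq:convex}),
\begin{equation}\label{eq:up}
\Phi_P(\xi)-\Phi_P(\xi^*)\ge\tfrac12\|\xi-\xi^*\|^2\qquad\text{for }\xi=(\eta,\eta^*,f^*).
\end{equation}
There is no curvature in $f$, so for the opposite inequality we let $\eta$ respond to $f$. Take $\lambda\in(0,1/3]$, put $\lambda_j=\lambda^{J+1-j}$, and define
\[
\eta_j(f)=\eta_j^*+\lambda_j(f_j-f_j^*).
\]
Then $\eta(f)\in\cB$ for $f\in\cB$, because $|\eta_j^*|\le B/2$ and $|f_j-f_j^*|\le3B/2$.

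Fix $z$, and consider the segment from $\xi^*(z)$ to $(\eta(f),\eta',f)(z)$, in the active coordinates only. Its direction is $(\omega,\chi,\delta)$, with $\omega_j=\lambda_j\delta_j$. Put $X=\sum_j\lambda_j\delta_j^2$, so that $\|\omega\|^2\le\lambda X$. Everywhere on the segment,
\begin{align*}
\Lambda_{vv}[\chi,\chi]&\le-2\|\chi\|^2,\\
\Lambda_{uu}[\omega,\omega]+2\Lambda_{uv}[\omega,\chi]&\le C\lambda X+\|\chi\|^2,\\
2\Lambda_{ua}[\omega,\delta]&=-2\sum_j\sum_{i\le j}\lambda_i\delta_i\delta_j\,\partial_i\partial_j\ell_j\le-\frac{2X}K+KJ\sqrt\lambda\,X.
\end{align*}
The first line uses $A_j\ge2K$. The last uses $\lambda_i\le\sqrt\lambda\sqrt{\lambda_i\lambda_j}$ for $i<j$. The blocks $\Lambda_{va}$ and $\Lambda_{aa}$ are zero. For a sufficiently small constant $\lambda$, the second derivative along the segment is thus at most $-\|\chi\|^2-X/K$. Taylor's formula gives, for some $c_0\le1/2$,
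\begin{equation}\label{eq:down}
\Phi_P(\xi)-\Phi_P(\xi^*)\le-c_0\|\xi-\xi^*\|^2\qquad\text{for }\xi=(\eta(f),\eta',f).
\end{equation}

\emph{Step 2: comparison with the sample.}
By Theorem \ref{thm:rep}(i) and the minimax theorem, the minimum and maximum in $T$ can be exchanged. Hence
\[
\min_\eta\Phi_{\hP}(\eta,\eta^*,f^*)\le T(\hP)\le\max_{\eta',f}\Phi_{\hP}(\eta(f),\eta',f).
\]
Put $D(\xi)=(\hP-P)\Lambda(\xi)=\Phi_{\hP}(\xi)-\Phi_P(\xi)$. From (\ref{eq:up}) and (\ref{eq:down}),
\begin{equation}\label{eq:offset}
|T(\hP)-\Phi_{\hP}(\xi^*)|\le\sup_{\xi\in\cB^3}\big\{|D(\xi)-D(\xi^*)|-c_0\|\xi-\xi^*\|^2\big\}.
\end{equation}

\emph{Step 3: the supremum.}
Let $Y(s)$ be the supremum of $|D(\xi)-D(\xi^*)|$ over $\xi\in\cB^3$ with $\|\xi-\xi^*\|\le s$. Set the inactive coordinates to zero, which does not change $\Lambda$, and apply Lemma \ref{lem:rad}. Each coordinate of $\xi-\xi^*$ lies in a linear space of dimension at most $d$ and has $L^2(P)$-norm at most $s$. If $(\phi_k)$ is an $L^2(P)$-orthonormal basis of that space, the corresponding Rademacher average is at most
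\[
s\Big(\sum_h\frac{w_h^2}{n_h}\sum_kP_h\phi_k^2\Big)^{1/2}\le s\sqrt{d\Delta}.
\]
So $\E Y(s)\le Cs\sqrt{d\Delta}$.

Let $\varrho_k=2^k\sqrt{td\Delta}$. If the right side of (\ref{eq:offset}) exceeds $\varrho_0^2$, then either $Y(\varrho_0)>\varrho_0^2$, or $Y(\varrho_k)>c_0\varrho_{k-1}^2$ for some $k\ge1$. By Markov's inequality, these events have total probability at most $C\sum_k\sqrt{d\Delta}/\varrho_k\le2C/\sqrt t$.

\medskip\noindent\emph{Proof of (iii).}
We first show that
\begin{equation}\label{eq:two}
\frac{T(\hP)-\theta_0}{\sqrt V}\stackrel d\to\cN(0,1),\qquad\frac{\Delta T_V(\hP)}V\stackrel p\to1.
\end{equation}
Under (a), Theorem \ref{thm:rep}(iii) gives $T(\hP)=\hat p$ and $\Delta T_V(\hP)=\widehat V$ with probability tending to one, and (\ref{eq:two}) follows.

Under (b), the first limit follows from (ii) and Lemma \ref{lem:clt}, because $d\Delta/\sqrt V\to0$. For the second, apply (ii) to the variance pipeline. Its linear term is $O_P(\sqrt\Delta)$, so
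\[
T_V(\hP)=\sum_hw_h\beta_h\sigma_h^2(e^*)+O_P\big(\sqrt\Delta+(2d+H)\Delta\big).
\]
The $h$th summand is the contribution of stratum $h$ to $V/\Delta$, multiplied by $n_h(N_h-1)/((n_h-1)N_h)$. These factors tend to one uniformly, and $V/\Delta\ge c$. This proves (\ref{eq:two}).

Let $W=V+\tau^2$. The noise in $\tilde p$ is Gaussian and independent of the sample, so $(\tilde p-\theta_0)/\sqrt W\stackrel d\to\cN(0,1)$. The noise in $\widetilde V$ has standard deviation $R_V\Delta^2/\sqrt\rho$ before truncation. Since $W\ge2\tau\sqrt V$, its ratio to $W$ is at most $R_V\Delta/(2R\sqrt V)$, which tends to zero. Hence $\widetilde V/W\stackrel p\to1$, and Slutsky's theorem gives the coverage. \qed

\subsection{Proof of Theorem \ref{thm:two}}

In the proof of (i), $C$ denotes an absolute constant.

\emph{Step 1: unbiasedness.}
Consider a simple random sample of size $m_h$ drawn independently of the pilot. Its overlap with the pilot has the law of $O_h$. Given the size of the overlap, its parts inside and outside the pilot are independent uniform subsets. Step 2 of the algorithm has exactly this conditional law.

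So $M$ is a stratified random sample that is independent of the pilot set $S^0$. Given $S^0$, the variables $F(M),F(M^1),\dots,F(M^L)$ are independent and identically distributed. It follows that $\E T_2=\E P_My=p$.

\emph{Step 2: consistency of the unreleased predictor.}
For $\phi=f-f^*$, put
\[
\|\phi\|^2=\sum_hc_h\sigma_h^2(\phi),\qquad
U(\phi)=\sum_h\frac{c_h}{m_h}\sum_{i\in M_h}(\phi(x_i)-P_h\phi)^2.
\]
We claim that
\begin{equation}\label{eq:unif}
\E\sup_f|(P_M-P)\phi|\le C\zeta,\qquad
\E\sup_f|Q-Q^\circ|\le\frac{C\zeta}{\sqrt\gamma},\qquad
\E\sup_f\big|U(\phi)-\|\phi\|^2\big|\le C\zeta.
\end{equation}
For the middle bound, note that $Q^\circ(f)=\min_\nu\sum_hc_hP_h(y-f-\nu_h)^2$, where $\nu\in[-1,1]^H$. Apply Lemma \ref{lem:rad} with $\xi=(f,\nu)$ and $b_h=c_h/k_h$. The Rademacher average for $f$ is at most $(d\sum_hw_h^2/k_h)^{1/2}\le\sqrt{d\Delta/\gamma}$. The average for $\nu$ is at most $\sum_hw_h/\sqrt{k_h}\le(\gamma\min_hn_h)^{-1/2}$. For a single $\xi^0$, we have $\E|D(\xi^0)|\le C\sqrt{\Delta/\gamma}$. The other two bounds follow in the same way, with $m_h\ge n_h/2$ in place of $k_h$.

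Let $\hat f$ attain $F(M)$, and let $\hat\phi=\hat f-f^*$. Comparing $\hat f$ with $f^*$ gives $\gamma^2(Q(\hat f)-Q(f^*))\le|(P_M-P)\hat\phi|$. Since $f^*$ minimizes the quadratic $Q^\circ$ over a convex set, we have $\|\hat\phi\|^2\le Q^\circ(\hat f)-Q^\circ(f^*)$. By (\ref{eq:unif}) and $\zeta=\gamma^3$,
\begin{equation}\label{eq:cons}
\E\|\hat\phi\|^2\le C\Big(\frac\zeta{\gamma^2}+\frac\zeta{\sqrt\gamma}\Big)\le C\gamma,\qquad\E U(\hat\phi)\le C\gamma.
\end{equation}

\emph{Step 3: fluctuation of the optimal value.}
Put
\[
\Psi(A)=F(A)-(P_A-P)f^*=\min_f\{(P_A-P)(f-f^*)+\gamma^2Q(f)\}.
\]
Using $\hat f$ as a candidate for $M^{ij}$ gives
\[
\Psi(M^{ij})-\Psi(M)\le\frac{w_h}{m_h}\big(\hat\phi(x_j)-\hat\phi(x_i)\big).
\]
The average of $(\hat\phi(x_j)-\hat\phi(x_i))^2$ over all $j$ in stratum $h$ equals $\sigma_h^2(\hat\phi)+(\hat\phi(x_i)-P_h\hat\phi)^2$. Also $w_h^2/m_h\le4\Delta c_h$, since $m_h\ge n_h/2$ and $n_h\le N_h/2$. Lemma \ref{lem:poin}, applied given the pilot, and (\ref{eq:cons}) now yield
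\begin{equation}\label{eq:fluct}
\E\Var(\Psi(M)\mid S^0)\le4\Delta\,\E\big[\|\hat\phi\|^2+U(\hat\phi)\big]\le C\gamma\Delta.
\end{equation}

\emph{Step 4: comparison with the oracle.}
By the definitions,
\[
T_2-\hat p_{f^*}=\Big\{\frac1L\sum_l\Psi(M^l)-\Psi(M)\Big\}+\frac1L\sum_l(P_{M^l}-P)f^*+(P_M-\hP)(y-f^*).
\]
The first term has mean zero given the pilot, so by (\ref{eq:fluct}) its second moment is at most $C\gamma\Delta$. The second term has second moment at most $C\Delta/L\le C\gamma\Delta$. Given $S_h$, the set $M_h$ is a uniform subset of it. So the third term has second moment at most $C\sum_hw_h^2(1/m_h-1/n_h)\le C\gamma\Delta$. This proves the first inequality in (i).

Since $V^*\le\Delta$, the Cauchy--Schwarz inequality gives $\Var(T_2)\le V^*+C\sqrt\gamma\Delta$. Finally, $\tau^2$ is within a factor $1+C\gamma$ of $(1+\kappa)^2\Delta^2/(2\rho)$. This completes the proof of (i).

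\medskip\noindent\emph{Proof of (ii).}
Here $\gamma\to0$. Part (i) and Lemma \ref{lem:clt} give $(T_2-p)/\sqrt{V^*}\stackrel d\to\cN(0,1)$. Adding the independent noise, we get $(\tilde p-p)/\sqrt{W^*}\stackrel d\to\cN(0,1)$.

By (\ref{eq:unif}), $\Delta\min_fQ(f)=V^*+o_P(\Delta)$. The noise in $\widetilde V$ has standard deviation $\sqrt8\,\Delta^2/\sqrt{\zeta\rho}$ before truncation, while $W^*\ge\Delta\sqrt{2V^*/\rho}$. The ratio of these is $O(\sqrt{\Delta/\zeta})$, which tends to zero because $\Delta\le\zeta^2$. Thus $\widetilde V/W^*\stackrel p\to1$, and Slutsky's theorem gives the coverage. \qed

\subsection{Proof of Theorem \ref{thm:GJ}}

Let $a(S,y)$ and $v(S,y)$ be the mean and variance of $\check p$ given the sampled units $S$, when the vector of outcomes is $y$. Then $\Var(\check p)=\Var a(S,y)+\E v(S,y)$. The estimator $a$ is design-unbiased, so the model expectation of the first term is at least $V_{\rm GJ}$.

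For the second term, fix $y$ and let $y^i$ be $y$ with its $i$th entry flipped. If $i\notin S$, then $a(S,y^i)=a(S,y)$. If $i\in S$, zCDP at order 2 bounds the $\chi^2$-divergence between the two output laws by $e^{2\rho}-1$. The Cauchy--Schwarz inequality then gives
\[
|a(S,y^i)-a(S,y)|\le\sqrt{(e^{2\rho}-1)\,v(S,y)}.
\]
The flip changes $p$ by $1/N$. By unbiasedness,
\[
\frac1N\le\sqrt{e^{2\rho}-1}\ \E\big[\mathbf 1\{i\in S\}\sqrt{v(S,y)}\big].
\]
Summing over the units of stratum $h$ gives $w_h\le n_h\sqrt{e^{2\rho}-1}\,\E\sqrt v$. Maximizing over $h$ and using Jensen's inequality, we obtain $\E v\ge\Delta^2/(e^{2\rho}-1)$.

For the upper bound, $f_0\in\cF$ implies that $\E_{\rm model}V^*\le\E_{\rm model}\Var(\hat p_{f_0})=V_{\rm GJ}$. Now apply Theorem \ref{thm:two}(i) and the inequality $1/(2\rho)\le1/(e^{2\rho}-1)+1/2$. The remaining terms are $O(\sqrt\gamma\Delta+\Delta^2)=o(V_{\rm GJ})$. \qed

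\subsection{Proof of Proposition \ref{prop:model}}

By Pinsker's inequality, changing one record moves the output law by at most $\sqrt{\rho/2}$ in total variation. Flipping $b_x$ changes $n/d$ sampled records on average. Hence
\[
\E\big[(b_x-\tfrac12)(\tilde f(x)-\tfrac12)\big]
=\tfrac14\big(\E[\tilde f(x)\mid b_x=1]-\E[\tilde f(x)\mid b_x=0]\big)\le\frac{n\sqrt\rho}{4d}.
\]
Also $\E|Py-\frac12|\le1/(2\sqrt d)$ and $|P\tilde f-\frac12|\le\frac12$. So the population covariance of $y$ and $\tilde f$ has expectation at most $n\sqrt\rho/(4d)+1/(4\sqrt d)$. Finally, $\sigma_1^2(y-\tilde f)$ is at least $\sigma_1^2(y)$ minus twice this covariance, and $\E\sigma_1^2(y)=\frac14-\frac1{4d}$. \qed

\end{document}
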